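\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\tr}{{\rm Trace}}
\newcommand{\E}{{\mathrm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the spectral bounds for edge-independent random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $A$ be the adjacency matrix of a random graph on $n$ vertices with
independent edges, and let $\Delta$ be the maximum expected degree.
Lu and Peng proved that almost surely
$\|A-\E(A)\|\leq(2+o(1))\sqrt{\Delta}$ if $\Delta\gg\ln^4 n$.
Lata{\l}a, van Handel, and Youssef later weakened the condition to
$\Delta\gg\ln n$. Here we give a short self-contained proof under the
weaker condition. We follow a closed walk together with the set of edges
that it has used and will use again. This bounds the expected trace by a
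power of the norm of one deterministic matrix, and the estimate of that
norm comes down to one row sum. No enumeration of walks and no comparison
with another random matrix is needed. For the normalized Laplacian we
obtain $\|L-\bar L\|\leq(3+o(1))/\sqrt{\delta}$ whenever the minimum
expected degree satisfies $\delta\gg\ln n$. This contains the second
theorem of Lu and Peng and removes its low-rank hypothesis.
\end{abstract}

\section{Introduction}
Write $\lambda_1(M)\leq\cdots\leq\lambda_n(M)$ for the eigenvalues of a
real symmetric matrix $M$ of order $n$. When $M$ is the adjacency matrix
$A$ or the normalized Laplacian $L$ of a graph, these numbers carry
information on expansion, colorings, and random walks. For a random graph,
one would like to read them off from the edge probabilities, with as small
an error as possible.

An \emph{edge-independent random graph} $G$ on $[n]=\{1,\ldots,n\}$
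contains each edge $ij$ independently with its own probability
$p_{ij}=p_{ji}$. Loops are allowed, and a loop adds one to the degree. Let
$\bar A=(p_{ij})$ and $\Delta=\max_i\sum_jp_{ij}$. We write $f\gg g$ if
$f/g\to\infty$, and ``almost surely'' means with probability tending to
one. (All our failure probabilities are in fact $O(n^{-2})$.)

For $G(n,p)$, the norm of $A-\bar A$ was bounded by F\"uredi and
Koml\'os \cite{fk} and by Vu \cite{vu}, who encoded and counted closed
walks. For general $p_{ij}$, Oliveira \cite{oli} and Chung and Radcliffe
\cite{cr} obtained the bound $O(\sqrt{\Delta\ln n})$ when
$\Delta\geq C\ln n$. Lu and Peng \cite[Theorem 1]{lp} reached
$(2+o(1))\sqrt\Delta$ for $\Delta\gg\ln^4n$; their proof rests on Vu's
count. Two methods later gave this bound for $\Delta\gg\ln n$.
Benaych-Georges, Bordenave, and Knowles \cite{bbk} combined an Ihara--Bass
formula with a count of nonbacktracking walks, under a restriction on
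$\max p_{ij}$. Lata{\l}a, van Handel, and Youssef
\cite[Theorem 4.8]{lvhy} needed no such restriction. Extending the method
of Bandeira and van Handel \cite{bvh}, they compared the moments with those
of a homogeneous random matrix, whose norm has to be bounded separately.

More recent proofs of norm bounds replace the random matrix by a
deterministic operator built from creation and annihilation operators.
This was done by Basu, Kothari, and Midha \cite{bkm} for the SYK model, by
Heidary \cite{hei} for sparse subspace embeddings, and by Bandeira,
Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang \cite{bknpw} for general
Gaussian matrices. The last paper has a short proof with leading constant
$2$ in the Gaussian case. For other distributions it refers to the
universality theorems of \cite{brvh,tropp}, and it announces an operator
treatment as future work.

In this paper we give an elementary form of the operator method that
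applies directly to bounded independent entries. It proves the main
theorem of Lu and Peng in the following stronger form, known from
\cite{lvhy}.

\begin{theorem}\label{thm:1}
Let $G$ be an edge-independent random graph with $\Delta\gg\ln n$. Almost
surely, for all $1\leq i\leq n$,
$$|\lambda_i(A)-\lambda_i(\bar A)|\leq\|A-\bar A\|\leq(2+o(1))\sqrt\Delta.$$
\end{theorem}

The condition cannot be weakened in order of magnitude, since the norm
bound fails for $G(n,p)$ when $1\leq np\ll\ln n$; see \cite{bbk}.

Our contribution to Theorem \ref{thm:1} is the proof. The plan of passing
to a deterministic operator, truncating it, and bounding its creation part
$U$ through $UU^*$ belongs to the works just cited; see especially
\cite{bknpw}. We observe that for independent entries a one-line lifting of
walks gives a finite matrix that dominates the moments, whatever the laws
of the entries, and that a row sum then bounds $UU^*$. These two steps
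(Lemmas \ref{l:lift} and \ref{l:norm}) take the place of the walk counts,
the comparison matrix, and the universality theorems. Apart from basic
linear algebra, the only other tool is Markov's inequality.

We turn to the Laplacian. Let $D$ and $T$ be the diagonal matrices of the
degrees $d_i$ and the expected degrees $t_i$, and let $\delta=\min_it_i$.
Put
$$L=I-D^{-1/2}AD^{-1/2},\qquad \bar L=I-T^{-1/2}\bar AT^{-1/2}.$$

\begin{theorem}\label{thm:2}
Let $G$ be an edge-independent random graph with $\delta\gg\ln n$. Almost
surely $G$ has no isolated vertex and, for all $1\leq i\leq n$,
$$|\lambda_i(L)-\lambda_i(\bar L)|\leq\|L-\bar L\|
\leq\frac{3+o(1)}{\sqrt\delta}.$$
\end{theorem}

In \cite[Theorem 2]{lp} the hypothesis is
$\delta\gg\max\{|\Lambda|,\ln^4n\}$, and the constant $3$ is replaced by
$2+(\sum_{\lambda\in\Lambda}(1-\lambda)^2)^{1/2}$. Here $\Lambda$ lists the
eigenvalues of $\bar L$ that are not within $o(1/\sqrt{\ln n})$ of $1$. The
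vector $(\sqrt{t_i})$ lies in the kernel of $\bar L$, so $0\in\Lambda$ and
their constant is at least $3$. Thus Theorem \ref{thm:2} implies theirs.

As in \cite{lp}, both theorems apply to bond percolation. Let $\Gamma_p$ be
obtained from a fixed graph $\Gamma$ on $[n]$ by keeping each edge
independently with probability $p$. Then $\bar A=pA(\Gamma)$ and
$\bar L=L(\Gamma)$, and no assumption on the spectrum of $\Gamma$ is
needed.

\begin{corollary}
Let $\Gamma$ have maximum degree $\Delta$ and minimum degree $\delta$. If
$p\Delta\gg\ln n$, then almost surely
$\|A(\Gamma_p)-pA(\Gamma)\|\leq(2+o(1))\sqrt{p\Delta}$. If
$p\delta\gg\ln n$, then almost surely
$\|L(\Gamma_p)-L(\Gamma)\|\leq(3+o(1))/\sqrt{p\delta}$.
\end{corollary}

Section 2 bounds the norm of a random symmetric matrix and contains the
whole proof of Theorem \ref{thm:1}. Section 3 gives two lemmas on the
degrees, and Section 4 uses them to prove Theorem \ref{thm:2}.

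\section{Spectral norm of random symmetric matrices}
We write $M^*$ for the transpose of a real matrix $M$ and $\|M\|$ for its
spectral norm. Recall that $\|M\|^2=\|MM^*\|$, and that $\|M\|^2$ is at
most the sum of the squares of the entries. If $M$ is symmetric with
nonnegative entries, then $\|M\|$ is at most its largest row sum.

Let $K,\Delta>0$, and let $B=(b_{ij})$ be a real symmetric random matrix of
order $n\geq3$ such that
\begin{itemize}
\item the entries $b_{ij}$, $i\leq j$, are independent and have mean zero;
\item $|b_{ij}|\leq K$ for all $i$ and $j$;
\item $\sum_j\sigma_{ij}^2\leq\Delta$ for all $i$, where
$\sigma_{ij}=\sqrt{\Var(b_{ij})}$.
\end{itemize}

\begin{theorem}\label{thm:3}
Suppose that $\eps:=(K^2\ln n/\Delta)^{1/3}\leq1$. With probability at
least $1-n^{-2}$,
$$\|B\|\leq(2+25\eps)\sqrt\Delta.$$
\end{theorem}

Since $\eps\sqrt\Delta\leq\eps^{3/4}\sqrt\Delta=\sqrt K(\Delta\ln n)^{1/4}$,
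this implies the bound $2\sqrt\Delta+C\sqrt K\Delta^{1/4}\ln n$ of
\cite[Theorem 6]{lp}, which generalizes Vu's theorem \cite{vu}.

Replacing $B$ by $B/K$ and $\Delta$ by $\Delta/K^2$, we may take $K=1$, so
that $\sigma_{ij}\leq1$. In this section an \emph{edge} is any unordered
pair $ij$ from $[n]$, possibly with $i=j$. Fix an even integer $k\geq2$.

We begin with the usual first step of the trace method \cite{wigner,fk}.
Expand $\tr(B^k)$ as the sum of $b_{i_0i_1}\cdots b_{i_{k-1}i_k}$ over all
closed walks $w=i_0i_1\ldots i_k$, where $i_k=i_0$. A term has mean zero if
some edge occurs in it exactly once. Call the remaining walks \emph{good},
and let $E(w)$ be the set of edges of $w$. For $q\geq2$ we have
$|\E(b_e^q)|\leq\sigma_e^2$, so independence gives
\begin{equation}\label{eq:good}
\E(\tr(B^k))\leq\sum_{w\text{ good}}\ \prod_{e\in E(w)}\sigma_e^2.
\end{equation}

A \emph{state} is a pair $(i,S)$, where $i\in[n]$ and $S$ is a set of at
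most $k/2$ edges. Define two matrices indexed by the states:
\begin{align*}
U\big((i,S),(j,S\cup\{ij\})\big)&=\sigma_{ij}
 &&\text{if } ij\notin S \text{ and } |S|<k/2,\\
N\big((i,S),(j,S)\big)&=1 &&\text{if } ij\in S,
\end{align*}
with all other entries zero. Let
$$M=U+U^*+N.$$
Thus a step of $M$ moves the vertex along an edge $e$, and it either adds
$e$ to $S$ (weight $\sigma_e$), removes $e$ from $S$ (weight $\sigma_e$),
or keeps $e$ in $S$ (weight $1$).

\begin{lemma}\label{l:lift}
We have $\E(\tr(B^k))\leq n\|M\|^k$.
\end{lemma}

\noindent{\bf Proof:}
Given a good walk $w=i_0i_1\ldots i_k$, let $S_t$ be the set of edges that
occur both in its first $t$ steps and in its last $k-t$ steps. Then
$|S_t|\leq\min\{t,k-t\}$, so
$$(i_0,S_0),\ (i_1,S_1),\ \ldots,\ (i_k,S_k)$$
is a sequence of states that starts and ends at $(i_0,\emptyset)$. The
first use of an edge adds it to the set, the last use removes it, and every
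use in between keeps it. Hence the product of the entries of $M$ along this
sequence is exactly $\prod_{e\in E(w)}\sigma_e^2$. Different walks give
different sequences, and $M$ has nonnegative entries. By \eqref{eq:good},
$$\E(\tr(B^k))\leq\sum_{i=1}^nM^k\big((i,\emptyset),(i,\emptyset)\big)
\leq n\|M\|^k. \eqno\square$$

\begin{lemma}\label{l:norm}
We have $\|M\|\leq2\sqrt{\Delta+k}+\sqrt k$.
\end{lemma}

\noindent{\bf Proof:}
For every state $(i,S)$ there are at most $k$ ordered pairs $(j,l)$ with
$jl\in S$. The matrix $N$ is block diagonal with one block for each $S$,
and each block is a $0$--$1$ matrix with at most $k$ ones. So
$\|N\|\leq\sqrt k$.

A step of $U$ followed by a step of $U^*$ adds an edge $ij$ to $S$ and then
removes an edge $jl$. Either the removed edge is the one just added, or it
lies in $S$. The sum of row $(i,S)$ of $UU^*$ is therefore at most
$$\sum_j\sigma_{ij}^2+\sum_{(j,l):\,jl\in S}\sigma_{ij}\sigma_{jl}
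\leq\Delta+k.$$
So $\|U\|=\|U^*\|\leq\sqrt{\Delta+k}$, and the triangle inequality gives
the claim. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:3}:}
Let $k$ be the least even integer with $k\geq3\eps^{-1}\ln n$. As
$\eps^{-1}\ln n\geq1$, we have $k\leq5\eps^{-1}\ln n=5\eps^2\Delta$. By
Lemma \ref{l:norm},
$$\|M\|\leq2\sqrt\Delta+3\sqrt k\leq\rho:=(2+7\eps)\sqrt\Delta.$$
Since $\|B\|^k\leq\tr(B^k)$, Markov's inequality and Lemma \ref{l:lift}
give
$$\Pr(\|B\|\geq e^\eps\rho)\leq ne^{-\eps k}\leq n^{-2}.$$
Finally, $e^\eps(2+7\eps)\leq(1+2\eps)(2+7\eps)\leq2+25\eps$ for
$0<\eps\leq1$. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:1}:}
The entries of $A-\bar A$ are centered, lie in $[-1,1]$, and have variances
at most $p_{ij}$. So Theorem \ref{thm:3} applies with $K=1$ and
$\eps=(\ln n/\Delta)^{1/3}=o(1)$. This bounds $\|A-\bar A\|$, and Weyl's
inequality gives $|\lambda_i(A)-\lambda_i(\bar A)|\leq\|A-\bar A\|$.
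\hfill$\square$

\medskip
\noindent{\bf Remark.}
Let $b$ be a centered Bernoulli variable with parameter $0<p<1$ and
variance $\sigma^2$. In the orthonormal basis $\{1,b/\sigma\}$,
multiplication by $b$ has the matrix
$\left(\begin{smallmatrix}0&\sigma\\ \sigma&1-2p\end{smallmatrix}\right)$.
This is the origin of $M$: the matrices $U$, $U^*$, and $N$ are the
creation, annihilation, and preservation parts familiar from quantum
probability \cite{ho}, with $1-2p$ replaced by $1$. Labelling the steps of
a walk as first, middle, and last uses of an edge is also an existing
device in trace estimates; see for example \cite{hkpx}.

\section{Lemmas for the degrees}
To pass from $A$ to $L$ we must control the variables
$$X_i=\frac{(d_i-t_i)^2}{t_i}.$$
Each has mean at most $1$, although their maximum can be of order $\ln n$.
We will show that their weighted averages over neighborhoods are all at
most $1+o(1)$.

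We use Chernoff's inequality in the following form
\cite[Corollary 2.3 and Theorem 2.8]{jlr}: if $X$ is a sum of independent
indicator variables with $\E(X)=\mu$, and $0\leq\eta\leq1$, then
$\Pr(|X-\mu|\geq\eta\mu)\leq2e^{-\eta^2\mu/3}$. Taking
$\eta=\sqrt{s/t_i}$, we get
\begin{equation}\label{eq:chernoff}
\Pr(X_i\geq s)\leq2e^{-s/3}\qquad\text{for }0\leq s\leq\delta.
\end{equation}

The degrees are dependent, but an edge affects at most two of them. A
standard way to use this is the following case of Finner's inequality
\cite{finner}; see \cite{glss} for related tail bounds.

\begin{lemma}\label{l:finner}
For each $i$, let $F_i\geq0$ be a function of the indicators of the edges
at vertex $i$. Then $\E(\prod_iF_i)\leq\prod_i\E(F_i^2)^{1/2}$.
\end{lemma}

\noindent{\bf Proof:}
Let $\E_e$ denote the average over the indicator of one edge $e$. At most
two factors depend on this indicator, so the Cauchy--Schwarz inequality
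gives $\E_e(\prod_iF_i)\leq\prod_i\E_e(F_i^2)^{1/2}$. The new factors
$\E_e(F_i^2)^{1/2}$ again satisfy the hypothesis. Repeat this for every
edge. \hfill$\square$

\begin{lemma}\label{l:degree}
If $\delta\gg\ln n$, then almost surely
$$\max_iX_i\leq9\ln n\qquad\text{and}\qquad
\max_j\sum_{i=1}^n\frac{p_{ij}}{t_j}X_i\leq1+o(1).$$
\end{lemma}

\noindent{\bf Proof:}
Let $n$ be large. By \eqref{eq:chernoff}, the first bound fails with
probability at most $2n^{-2}$. It therefore suffices to prove the second
with $Y_i=\min\{X_i,\delta\}$ in place of $X_i$.

We have $\E(Y_i)\leq1$ and $\Pr(Y_i\geq s)\leq2e^{-s/3}$ for all $s\geq0$.
Hence $\E(Y_i^2e^{Y_i/6})\leq C$ for an absolute constant $C$. From
$e^x\leq1+x+x^2e^x$, valid for $x\geq0$, we obtain
$$\E(e^{uY_i})\leq1+u+Cu^2\leq e^{u(1+Cu)}\qquad\text{for }0\leq u\leq1/6.$$
Let $\theta=\sqrt{3\ln n/\delta}=o(1)$. Fix $j$, and put
$Z=\sum_i(p_{ij}/t_j)Y_i$ and $u_i=2\theta\delta p_{ij}/t_j$. Then
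$u_i\leq2\theta\leq1/6$ and $\sum_iu_i=2\theta\delta$. By Lemma
\ref{l:finner},
$$\E(e^{\theta\delta Z})\leq\prod_i\E(e^{u_iY_i})^{1/2}
\leq e^{\theta\delta(1+2C\theta)}.$$
Markov's inequality now gives
$\Pr(Z\geq1+(2C+1)\theta)\leq e^{-\theta^2\delta}=n^{-3}$. Sum over the $n$
choices of $j$. \hfill$\square$

\section{Proof of Theorem \ref{thm:2}}
As in \cite{lp}, we separate the fluctuation of the edges from that of the
degrees. Put
$$H=T^{-1/2}(A-\bar A)T^{-1/2},\qquad W=T^{-1/2}\bar AT^{-1/2},\qquad
R=D^{-1/2}T^{1/2}.$$
Lu and Peng go on to split $W$ according to its spectrum, which is where
their rank hypothesis enters. We use instead that the entries of $W$ are
nonnegative, in the manner of the Schur test.

\begin{lemma}\label{l:RW}
If $\delta\gg\ln n$, then almost surely all degrees are positive,
$\|R\|=1+o(1)$, and
$$\|(R-I)W\|\leq\frac{1+o(1)}{2\sqrt\delta}.$$
\end{lemma}

\noindent{\bf Proof:}
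Assume the two bounds of Lemma \ref{l:degree}. The first gives
$|d_i/t_i-1|\leq3\sqrt{\ln n/\delta}=o(1)$ for all $i$. So the degrees are
positive, $\|R\|=1+o(1)$, and, uniformly in $i$,
$$(R_{ii}-1)^2=\frac{(d_i-t_i)^2}{d_i(\sqrt{d_i}+\sqrt{t_i})^2}
\leq\frac{1+o(1)}{4\delta}X_i.$$
Let $x$ be a unit vector. Since $\sum_jp_{ij}/t_i=1$, the Cauchy--Schwarz
inequality gives
$$(Wx)_i^2=\Big(\sum_j\frac{p_{ij}x_j}{\sqrt{t_it_j}}\Big)^2
\leq\sum_j\frac{p_{ij}}{t_j}x_j^2.$$
Multiply the last two inequalities and sum over $i$. By the second bound of
Lemma \ref{l:degree},
$$\|(R-I)Wx\|^2\leq\frac{1+o(1)}{4\delta}
\sum_jx_j^2\sum_i\frac{p_{ij}}{t_j}X_i\leq\frac{1+o(1)}{4\delta}.
\eqno\square$$

\noindent{\bf Proof of Theorem \ref{thm:2}:}
The entries of $H$ are at most $1/\delta$ in absolute value, and the
variances in row $i$ sum to at most $\sum_jp_{ij}/(t_it_j)\leq1/\delta$.
Apply Theorem \ref{thm:3} with both $K$ and $\Delta$ equal to $1/\delta$.
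Then $\eps=(\ln n/\delta)^{1/3}=o(1)$, so almost surely
$\|H\|\leq(2+o(1))/\sqrt\delta$. We have
$$\bar L-L=R(H+W)R-W=RHR+(R-I)WR+W(R-I),$$
and $W(R-I)$ is the transpose of $(R-I)W$. By Lemma \ref{l:RW}, almost
surely
$$\|L-\bar L\|\leq\|R\|^2\|H\|+(\|R\|+1)\|(R-I)W\|
\leq\frac{3+o(1)}{\sqrt\delta}.$$
The bound on the eigenvalues follows from Weyl's inequality.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{bknpw} A.~S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti,
and R. Wang, Matrix concentration and equivalent operators on Fock spaces,
arXiv:2610.01982 (2026).

\bibitem{bvh} A.~S. Bandeira and R. van Handel, Sharp nonasymptotic bounds
on the norm of random matrices with independent entries,
{\it Ann. Probab.} {\bf 44} (2016), 2479--2506.

\bibitem{bkm} A. Basu, P.~K. Kothari, and S. Midha, Sharp bounds on ground
state energy of the SYK model, arXiv:2607.27185 (2026).

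\bibitem{bbk} F. Benaych-Georges, C. Bordenave, and A. Knowles, Spectral
radii of sparse random matrices,
{\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 56} (2020),
2141--2161.

\bibitem{brvh} T. Brailovskaya and R. van Handel, Universality and sharp
matrix concentration inequalities, {\it Geom. Funct. Anal.} {\bf 34}
(2024), 1734--1838.

\bibitem{cr} F. Chung and M. Radcliffe, On the spectra of general random
graphs, {\it Electron. J. Combin.} {\bf 18} (2011), P215.

\bibitem{finner} H. Finner, A generalization of H\"older's inequality and
some probability inequalities, {\it Ann. Probab.} {\bf 20} (1992),
1893--1901.

\bibitem{fk} Z. F\"uredi and J. Koml\'os, The eigenvalues of random
symmetric matrices, {\it Combinatorica} {\bf 1} (1981), 233--241.

\bibitem{glss} D. Gavinsky, S. Lovett, M. Saks, and S. Srinivasan, A tail
bound for read-$k$ families of functions,
{\it Random Structures Algorithms} {\bf 47} (2015), 99--108.

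\bibitem{hei} D. Heidary, SparseStack is an optimal oblivious subspace
embedding, arXiv:2609.02978 (2026).

\bibitem{ho} A. Hora and N. Obata, {\it Quantum Probability and Spectral
Analysis of Graphs}, Springer, 2007.

\bibitem{hkpx} J.-T. Hsieh, P.~K. Kothari, A. Potechin, and J. Xu,
Ellipsoid fitting up to a constant, {\it Proc. ICALP}, 2023.

\bibitem{jlr} S. Janson, T. {\L}uczak, and A. Ruci\'nski,
{\it Random Graphs}, Wiley, 2000.

\bibitem{lvhy} R. Lata{\l}a, R. van Handel, and P. Youssef, The
dimension-free structure of nonhomogeneous random matrices,
{\it Invent. Math.} {\bf 214} (2018), 1031--1080.

\bibitem{lp} L. Lu and X. Peng, Spectra of edge-independent random graphs,
arXiv:1204.6207 (2012).

\bibitem{oli} R.~I. Oliveira, Concentration of the adjacency matrix and of
the Laplacian in random graphs with independent edges, arXiv:0911.0600
(2009).

\bibitem{tropp} J.~A. Tropp, Universality laws for random matrices via
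exchangeable counterparts, arXiv:2603.05803 (2026).

\bibitem{vu} V.~H. Vu, Spectral norm of random matrices,
{\it Combinatorica} {\bf 27} (2007), 721--736.

\bibitem{wigner} E.~P. Wigner, On the distribution of the roots of certain
symmetric matrices, {\it Ann. of Math.} {\bf 67} (1958), 325--327.

\end{thebibliography}
\end{document}
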